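\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\bS}{\mathbb S}
\newcommand{\M}{\mathbb M}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cH}{\mathcal H}
\newcommand{\hS}{\hat S}
\newcommand{\uAut}{\mathcal{A}ut_\triangle}
\newcommand{\Quad}{\operatorname{Quad}_\heartsuit}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\MCG}{MCG}
\DeclareMathOperator{\Teich}{Teich}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Def}{Def}
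\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Stability conditions for closed surfaces]{Quadratic differentials and stability conditions for all closed marked surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the Bridgeland--Smith isomorphism between spaces of quadratic differentials and spaces of stability conditions to every closed marked surface except the spheres with at most three punctures. This settles the once-punctured case, which they left open, and their conjecture for spheres with four or five punctures. For once-punctured surfaces we also prove that the distinguished component of the space of stability conditions is simply connected, and hence is the universal cover of the moduli space of differentials.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

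Bridgeland and Smith \cite{BS} showed that a component of the space of stability conditions on the CY$_3$ category of a triangulated surface, taken modulo autoequivalences, is a moduli space of quadratic differentials. Their theorem for closed surfaces omits the once-punctured surface of every genus, and the spheres with few punctures. It also does not say which covering of the moduli space the stability conditions form. In this paper we supply the missing cases, and for once-punctured surfaces we show that the covering is the universal one.

Throughout, $k$ is an algebraically closed field, and $(\bS,\M)$ is a closed, connected, oriented surface of genus $g$ with $d=|\M|\geq 1$ punctures. If $g=0$ we require $d\geq 4$; the three-punctured sphere is dealt with in \cite[\S12.4]{BS}. For the four-punctured sphere only, we assume $\operatorname{char}k\neq 2,3$. Results of \cite{BS} are quoted with the numbering of the arXiv version.

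\subsection{Quadratic differentials}

Let $\cQ=\cQ(\bS,\M)$ be the space of triples $(S,\phi,s)$, where $S\in\Teich(\bS,\M)$ is a marked Riemann surface, $\phi$ is a section of $\omega_S(\M)^{\otimes 2}$ with simple zeroes, and $s=(s_p)_{p\in\M}$ satisfies
\[\phi=(s_p^2+O(z))\,dz^{\otimes2}/z^2\]
in a co-ordinate $z$ centred at $p$. Thus $p$ is a double pole of the differential if $s_p\neq0$, and a simple pole otherwise. The space $\cQ$ is a connected complex manifold of dimension $n=6g-6+3d$. The group $\MCG^\pm=\MCG(\bS,\M)\ltimes\Z_2^{\M}$ acts by changing the marking and the signs of the $s_p$, and the orbifold studied in \cite{BS} is
\[\Quad(\bS,\M)=\cQ/\MCG^\pm .\]
The action is effective except for the once-punctured torus, where the elliptic involution acts trivially \cite[Lemma 2.6]{BS}. In that case we use the effective quotient of $\MCG^\pm$, as is done for the exceptional bordered surfaces in \cite[\S11.6]{BS}.

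\subsection{Triangulations and quivers}\label{quivers}

Suppose first that $(g,d)\neq(0,4)$. Choose an ideal triangulation $T$ in which every puncture has valency at least 3, and no edge is a loop contractible in $\bS$. Both conditions are automatic when $d=1$. For the five-punctured sphere we take the triangular bipyramid, and further punctures can always be inserted in faces. The quiver $Q(T)$ has a cycle $T(f)$ for each face and a cycle $C(p)$ for each puncture, and carries Labardini-Fragoso's potential \cite{LF}
\[W(T)=\sum_f T(f)-\sum_p C(p).\]

For the four-punctured sphere the potential has a modulus, which must be specified. Let $T$ consist of an annulus made of two triangles, with a self-folded triangle attached to each boundary loop. Then $Q(T)$ has two arrows $a,b\colon u\to v$, and arrows $x_i\colon v\to i$ and $y_i\colon i\to u$ for $1\leq i\leq4$. The self-folded triangles have edges $\{1,2\}$ and $\{3,4\}$. We set
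\begin{equation}\label{harm}
W(T)=\sum_{i=1}^4\lambda_i\,x_iy_i,\qquad(\lambda_1,\dots,\lambda_4)=(a,\ b,\ a+b,\ a-b).
\end{equation}
We shall see in Section \ref{four} that harmonic position of the $\lambda_i$ is exactly what is needed for changes of sign to be induced by autoequivalences.

In all cases $\D=\D(T)$ denotes the finite-dimensional derived category of the complete Ginzburg algebra of $(Q(T),W(T))$. Its standard heart has simple objects $S_e$ indexed by the edges of $T$.

\subsection{Stability conditions}

Let $\Stab_\triangle(\D)$ be the connected component of $\Stab(\D)$ determined by the standard heart. Let $\uAut(\D)$ be the group of autoequivalences preserving it, modulo those acting on it trivially. Our first result is

\begin{thm}\label{A}
For every $(\bS,\M)$ as above there is an isomorphism of complex orbifolds
\[\Quad(\bS,\M)\cong\Stab_\triangle(\D)/\uAut(\D).\]
\end{thm}

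This is \cite[Theorem 1.2]{BS} when $g=0$, $d\geq6$ or $g>0$, $d\geq2$. The two further spheres are the subject of a conjecture in \cite[\S1.3]{BS}, and the case $d=1$ is left open there. The difficulty with $d=1$ is that the locus of real residue cannot be crossed by finitely many flips. For $g\geq2$ this locus moreover contains the finite-area differentials $s=0$, which have no horizontal strips in any direction. A single double pole is also excluded from the generalization of Christ, Haiden and Qiu \cite{CHQ}. Finite-area differentials on their own were treated by Haiden \cite{Ha}, using different categories.

When $d=1$ we can remove the quotient by autoequivalences.

\begin{thm}\label{B}
If $(\bS,\M)$ has one puncture then $\Stab_\triangle(\D)$ is simply connected. It is therefore the universal cover of $\Quad(\bS,\M)$, and
\[\uAut(\D)\cong\pi_1^{\mathrm{orb}}\,\Quad(\bS,\M).\]
\end{thm}

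The closest earlier result is due to King and Qiu \cite{KQ}, building on \cite{Q1}, and concerns surfaces with boundary and no punctures. In the presence of punctures, fundamental groups of spaces of differentials have been described by Qiu \cite{Q2} and Qiu--Zhou \cite{QZ}. The additional point in Theorem \ref{B} is that the fundamental group acts faithfully on the category.

\subsection{Spectral covers}

A point of $\cQ$ determines a smooth double cover $\hS\to S$ of genus $4g-3+d$, namely the curve $\psi^{\otimes2}=\phi$ in the total space of $\omega_S(\M)$. The number $s_p$ selects a point $p^+$ over each puncture. Write $\M^+$ for the set of these points. The main step towards Theorem \ref{B} holds for any number of punctures.

\begin{thm}\label{C}
If $(g,d)\neq(0,4)$, the family of pointed curves $(\hS,\M^+)$ has trivial monodromy when pulled back to $\Stab_\triangle(\D)$. It thus defines a holomorphic map $\Stab_\triangle(\D)\to\Teich(\hS,\M^+)$.
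\end{thm}

To prove this we degenerate part of the Fukaya category of $\hS\setminus\M^+$ to $\D$. Semicontinuity then turns relations between spherical twists into relations between Dehn twists. Keating \cite{Ke} proved an implication of this kind for symplectic stabilisations of surfaces, and our strategy is modelled on her result. The curves we use are the zigzag curves of a dimer model, whose link with Jacobi algebras is known \cite{FU,CHL}. Puncturing only one sheet over a pole imitates the representation of the Artin groups of type $D$ studied by Perron and Vannier \cite{PV}.

We expect Theorem \ref{B} to hold for all $d$, but we do not prove this. When $d\geq2$ the pointed curve does not record how one point $p^+$ winds around the conjugate of another, so Theorem \ref{C} is not enough. We make no claim about other components of $\Stab(\D)$.

\subsection{Structure of the paper}

Section \ref{prelim} collects what we need from \cite{BS}. Sections \ref{one} and \ref{spheres} treat the new cases of Theorem \ref{A}. Section \ref{fukaya} constructs the degeneration, and Section \ref{pi} studies $\pi_1(\cQ)$. The proofs are completed in Section \ref{proofs}, and Section \ref{examples} gives two consequences for groups of spherical twists.

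\section{Cells and chambers}\label{prelim}

Here we restate the results of \cite{BS} in terms of the manifold $\cQ$. From now on we write $X=\Stab_\triangle(\D)$.

\subsection{Period coverings}

The \emph{cell} $U(\A)$ of a finite-length heart $\A\subset\D$ is the set of stability conditions with heart $\A$ for which every simple object has $\Im Z>0$. It is an open subset isomorphic to a product of $n$ half-planes. Each simple object $S$ defines two walls of the cell, given by $Z(S)\in\R_{>0}$ and $Z(S)\in\R_{<0}$. For the hearts arising from triangulations, these walls lead to the cells of the two tilts at $S$, and the two tilts differ by the spherical twist $\Tw_S$ \cite[Proposition 7.1, Lemma 7.9]{BS}.

We call a point of $\cQ$ \emph{saddle-free} if it has no simple poles and no saddle trajectories. Such points form a dense open set, whose components are called \emph{chambers}. A chamber determines an ideal triangulation, with one edge in each horizontal strip, and the signs of the numbers $\Re s_p$ turn this into a tagged triangulation. Fix a saddle-free point $\phi_0$ with triangulation $T$ and all $\Re s_p>0$. Its periods define a point $\sigma_0$ of the standard cell \cite[Lemma 10.6]{BS}.

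\begin{defn}
A \emph{period covering} is a holomorphic covering map $q\colon X\to\cQ$ with $q(\sigma_0)=\phi_0$ which identifies central charges with periods near $\sigma_0$. It is \emph{full} if it is regular and $\uAut(\D)$ is the group of all lifts to $X$ of elements of $\MCG^\pm$.
\end{defn}

By analytic continuation a period covering identifies central charges with periods everywhere, the hat-homology lattice being transported by the Gauss--Manin connection. In particular it takes the $\C$-action on $X$ to the $\C^*$-action $(\phi,s)\mapsto(t^2\phi,ts)$. Theorem \ref{A} follows from the existence of a full period covering.

\begin{thm}[Bridgeland--Smith]\label{BS}
If $g=0$, $d\geq6$ or $g>0$, $d\geq2$ then there is a full period covering. It maps the cells of the reachable hearts isomorphically onto disjoint open sets $U_\tau\subset\cQ$, indexed by the tagged triangulations $\tau$.
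\end{thm}

This combines Theorems 9.8, 9.9 and 11.2 of \cite{BS}. They exhibit the quotient of $X$ by spherical twists as an $\MCG^\pm$-cover of $\Quad(\bS,\M)$. That cover is $\cQ$, because in both cases the monodromy is computed by following the tagged triangulation along a path \cite[Propositions 5.8, 10.4, 10.7]{BS}.

\subsection{Tame paths}

A path in $\cQ$ is \emph{tame} if it is saddle-free except at finitely many times, when it crosses a flip wall or a pop wall in the sense of \cite[Proposition 10.4]{BS}. At a pop wall some residue $4\pi i s_p$ is real, and the tagged triangulation does not change.

\begin{lemma}\label{tame}
A path in $\cQ$ with saddle-free endpoints is homotopic to a tame path if $d\geq2$. If $d=1$, the same holds within the open set $\cQ^+=\{\Re s>0\}$.
\end{lemma}

\begin{proof}
After perturbing the path off the divisors $s_p=0$, the first statement is \cite[Proposition 5.8]{BS}. The hypothesis $d\geq 2$ enters its proof only through \cite[Proposition 5.7]{BS}, where it excludes two configurations: a single saddle trajectory bounding a degenerate ring domain, and case (iii) of \cite[Lemma 5.1]{BS}. Both have real residue, so neither occurs in $\cQ^+$. The deformations used in that proof are either arbitrarily small, or consist of shrinking a non-degenerate ring domain, which does not alter the residue. They therefore stay in $\cQ^+$.
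\end{proof}

\section{Surfaces with one puncture}\label{one}

In this section $d=1$. We avoid the locus of real residue altogether, by passing to a cover with several punctures. Covers were used in a similar way for scattering diagrams in \cite{CMQ}.

\subsection{Construction of the covering}

\begin{prop}\label{cover}
There is a period covering $q\colon X\to\cQ$.
\end{prop}

\begin{proof}
Take a connected unramified cover $\bS'\to\bS$ whose group $H$ is cyclic of odd prime order different from $\operatorname{char}k$. Primes will denote the lifted data. Theorem \ref{BS} gives a period covering $q'\colon X'\to\cQ'$. The group $H$ acts on $(Q(T'),W(T'))$, hence on $X'$, and it acts on $\cQ'$ by mapping classes. The map $q'$ is $H$-equivariant on the standard cell, and hence everywhere.

Every $H$-invariant marked complex structure on $(\bS',\M')$ is pulled back from a unique point of $\Teich(\bS,\M)$, so $(\cQ')^H=\cQ$. Over a small invariant ball about a fixed point, any sheet of $q'$ containing a fixed point is invariant, and is mapped equivariantly onto the ball. Hence every component of $(X')^H$ is a covering space of $\cQ$.

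It remains to identify $X$ with such a component. As $H$ acts freely on the vertices of $Q(T')$, the skew group algebra of the Ginzburg algebra of $T'$ is Morita equivalent to the Ginzburg algebra of $T$. So $\D$ is the equivariant category of $\D'$, and the character group $H^\vee$ acts on $\D$ by rescaling arrows. The push-down and pull-back functors satisfy $F^*F_*\cong\bigoplus_{h\in H}h$ and $F_*F^*\cong\bigoplus_{\chi\in H^\vee}\chi$. In this situation there is an isomorphism
\[\Stab(\D)^{H^\vee}\cong\Stab(\D')^H,\]
under which $Z'=Z\circ F_*$, and $E$ is semistable precisely if $F_*E$ is; see \cite{MMS} and \cite[\S2.3]{De}. The group $H^\vee$ fixes each $S_e$, and so fixes $X$ pointwise. Thus $X$ is the component of $(X')^H$ containing the invariant part of the standard cell. There $Z'(S_{e'})=Z(S_e)$ for each lift $e'$ of $e$, so central charges agree with periods.
\end{proof}

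\subsection{Autoequivalences}

In any ideal triangulation $T_1$ the puncture has valency $2n\geq6$, so $\D(T_1)$ is defined as in Section \ref{quivers}. There are two chambers with triangulation $T_1$, distinguished by the sign of $\Re s$. Gluing strips with prescribed periods \cite[Proposition 4.9]{BS} gives isomorphisms $q_{T_1,\pm}$ from the standard cell of $\D(T_1)$ to these chambers.

\begin{lemma}\label{standard}
Suppose $q(\sigma)$ lies in the chamber $(T_1,\pm)$. Then there is an equivalence $\Psi\colon\D(T_1)\to\D$ taking the standard cell to a cell containing $\sigma$, such that $q\circ\Psi=q_{T_1,\pm}$.
\end{lemma}

\begin{proof}
Join $\sigma_0$ to $\sigma$ by a path on which $s\neq0$. Using the $\C$-action, turn this into a path lying over $\cQ^+$ and ending at a shift $\sigma[m]$. The shift functor covers $s\mapsto-s$, so it suffices to treat $\sigma[m]$. By Lemma \ref{tame} and homotopy lifting, we can assume the path lies over a tame path in $\cQ^+$. Such a path crosses only flip walls.

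The statement holds at $\sigma_0$, and we check that it persists across each wall. The lifted path leaves its cell through a wall of the simple object at the flipped edge, and so enters the cell of a tilt. By the results of Labardini-Fragoso and Keller--Yang \cite[Theorems 7.3, 9.1]{BS}, which include once-punctured surfaces, this tilt is the image of the standard heart of the flipped triangulation under an equivalence. The classes of its simple objects are the classes of the new strips, by the formulae of \cite[Lemma 9.11, Proposition 10.4(a)]{BS}.
\end{proof}

\begin{lemma}\label{quiveriso}
A bijection between the edges of two ideal triangulations which identifies their quivers is induced by a mapping class.
\end{lemma}

\begin{proof}
Two consecutive arrows either lie in a face, or are consecutive in $C(p)$. Since $C(p)$ has length greater than 3, every oriented 3-cycle contains a pair of the first kind. So the cyclically ordered triples of vertices carrying 3-cycles are exactly the boundaries of faces. Two faces have the same triple only for the torus, where they are the only faces. Hence the quiver determines the oriented triangles and their gluing.
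\end{proof}

\begin{prop}\label{full}
The period covering $q$ is full.
\end{prop}

\begin{proof}
Take $f\in\MCG^\pm$ and any point $\sigma$ over $f(\phi_0)$. Compose the relabelling equivalence $\D(T)\to\D(f(T))$ with the equivalence of Lemma \ref{standard}. The result is an autoequivalence $\Phi$ with $\Phi(\sigma_0)=\sigma$, which satisfies $q\circ\Phi=f\circ q$ on the standard cell, and hence on $X$. So $q$ is regular, and all lifts of $f$ lie in $\uAut(\D)$.

Conversely, let $\Phi$ be an autoequivalence preserving $X$. The image of the standard cell is open, so it meets the preimage of a chamber $(T_1,\pm)$. Distinct cells are disjoint, so this image is a cell of the form given by Lemma \ref{standard}. Then $\Psi^{-1}\Phi$ identifies the standard hearts of $T$ and $T_1$. By Lemma \ref{quiveriso} the resulting bijection of edges comes from a mapping class. Composing this with the change of sign if necessary gives $f\in\MCG^\pm$ with $q\circ\Phi=f\circ q$ on the standard cell, and hence on $X$.
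\end{proof}

\section{Spheres with four or five punctures}\label{spheres}

The geometric arguments of \cite{BS} already cover these two surfaces. What is missing is the algebraic input of \cite[\S9.1]{BS}.

\subsection{A criterion}

Suppose that $W(T)$ is non-degenerate. The proof of \cite[Theorem 9.8]{BS} uses nothing more. It matches ordered reachable hearts, modulo spherical twists, with ordered tagged triangulations, in such a way that tilts correspond to flips. Consider the condition

\smallskip
\noindent$(*)$ \emph{Two ordered reachable hearts differ by an autoequivalence precisely if their ordered tagged triangulations differ by an element of $\MCG^\pm$.}
\smallskip

\noindent Both relations are preserved by simultaneous mutation and reordering, so one of the two hearts can be taken to be the standard one.

\begin{prop}\label{criterion}
Suppose $g=0$ and $d\in\{4,5\}$. If $W(T)$ is non-degenerate, has finite-dimensional Jacobi algebra, and satisfies $(*)$, then the conclusion of Theorem \ref{BS} holds.
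\end{prop}

\begin{proof}
Define the category of a signed triangulation to be $\D$, with a heart representing the corresponding tagged triangulation. We go through the uses of the hypothesis $d\geq6$ in \cite[\S\S8--11]{BS}. The flip and pop equivalences of Theorems 9.5 and 9.6 now exist by definition. The proof of Proposition 8.6, on freeness of the action on ordered triangulations, is unchanged. Lemma 11.5 needs finite-dimensional Jacobi algebras, and this property is preserved by mutation \cite[\S6]{DWZ}. Finally, the proofs of Theorem 9.9 and Proposition 11.11 use Proposition 8.5, and the independence of the potential from the signs, only to obtain the two implications in $(*)$. With these replacements the proof of \cite[Theorem 11.2]{BS} applies as it stands.
\end{proof}

\subsection{Five punctures}

Recall from \cite[\S6]{DWZ} that $\Def(Q,W)$ is the space of potentials modulo cyclic equivalence and the Jacobian ideal. Call a reduced potential on a quiver without loops \emph{generic} if its Jacobi algebra is finite-dimensional and the class of $W$ spans $\Def(Q,W)$. The following lemma is a short substitute for the uniqueness results of \cite{GLS}.

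\begin{lemma}\label{generic}
A generic potential is non-degenerate, and its mutations are generic. Two generic potentials on the same quiver are right-equivalent up to scale.
\end{lemma}

\begin{proof}
Both $W$ and the cyclic part of its Jacobian ideal involve only cycles of length at least 3. So a quiver with a generic potential has no 2-cycles. The premutation of $W$ is $[W]+\sum[ba]a^*b^*$, and the second term lies in the Jacobian ideal. The isomorphism of deformation spaces in \cite[Proposition 6.9]{DWZ} sends $W$ to $[W]$, and therefore preserves the class of the potential. So does reduction. This proves the first statement.

Let $I$ be the arrow ideal, and choose $N\geq2$ with $I^N$ contained in the Jacobian ideal. Any potential $R\in I^L$ with $L\geq2N$ is cyclically equivalent to $\sum_a\xi_a\partial_aW$ with $\xi_a\in I^{L-N}$. The substitution $a\mapsto a-\xi_a$ changes $W+R$ into $W+R'$ with $R'\in I^{L+1}$. Iterating shows that $W+R$ is right-equivalent to $W$. So we may work in the affine space of potentials modulo $I^{2N}$, acted on by scalars and by the vertex-fixing automorphisms of $kQ/I^{2N}$. Genericity says that the orbit map at $W$ has surjective derivative, so the orbit is open. Any two open orbits meet.
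\end{proof}

\begin{prop}\label{five}
The hypotheses of Proposition \ref{criterion} hold for $d=5$.
\end{prop}

\begin{proof}
Every edge of the bipyramid has an endpoint of valency 4. By \cite[Proposition 4.2]{La}, the Jacobi algebra then has a basis consisting of idempotents, proper subpaths of the cycles $C(p)$, and one element $z_e$ for each edge. The element $z_e$ equals each of the cycles $T(f)$ and $C(p)$ based at $e$. No edge is a loop, so no proper subpath of $C(p)$ is closed. Thus $\Def(Q(T),W(T))$ is spanned by the common class $z$ of the $z_e$. There are six faces and five punctures, so $W(T)$ has class $z$, and is generic.

By Lemma \ref{generic}, ordered reachable hearts with the same quiver differ by an autoequivalence. Conversely, an isomorphism from $Q(T)$ to the quiver of a tagged triangulation is induced by $\MCG^\pm$. This is the uniqueness of block decompositions used in the proof of \cite[Proposition 8.5]{BS}, where the only exceptional spheres are those with three or four punctures.
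\end{proof}

\subsection{Four punctures}\label{four}

\begin{prop}\label{fourprop}
The hypotheses of Proposition \ref{criterion} hold for $d=4$.
\end{prop}

\begin{proof}
The algebra with arrows $a,b,x_i$ and relations $\lambda_ix_i$ is a squid algebra, the endomorphism algebra of a tilting sheaf on a weighted projective line of type $(2,2,2,2)$. By \cite[\S2.5]{GG}, the potential \eqref{harm} is therefore non-degenerate with finite-dimensional Jacobi algebra, and each iterated mutation comes from a tilting sheaf in the same way. In particular each is right-equivalent to a potential which is linear in a set of arrows meeting every oriented cycle.

Consider a reachable ordered heart with quiver $Q(T)$. All cycles of $Q(T)$ are products of 3-cycles, so its potential can be written $\sum\lambda'_ix_iy_i$ with the $\lambda'_i$ linear in $a,b$. If $\lambda'_i,\lambda'_j$ were linearly dependent, mutating at $i$ and $j$ would leave a 2-cycle between $u$ and $v$. So the $\lambda'_i$ are four distinct points of $\mathbb P^1$. Their cross-ratio can be read from the relations $\lambda'_ix_i$ of the Jacobi algebra, and determines the potential up to right-equivalence. Hence two such hearts differ by an autoequivalence exactly when their cross-ratios agree.

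Let $R\subset\MCG^\pm$ be the set of $f$ for which the hearts of $\tau$ and $f(\tau)$ differ by an autoequivalence. This does not depend on the ordered tagged triangulation $\tau$. Take any $f\in\MCG^\pm$, and let $p$ be one of the two punctures of valency one in $f(T)$. The change of sign $\epsilon_p$ acts on $f(T)$ as the transposition $(12)$ or $(34)$. This preserves the cross-ratio exactly when the pairs $\{1,2\}$ and $\{3,4\}$ are harmonic, as they are in \eqref{harm}. Therefore
\[\epsilon_p\in R\iff f\in R.\]
Taking $f=1$ gives a puncture $p$ with $\epsilon_p\in R$. Any other puncture $p'$ has valency one together with $p$ in some $f(T)$, so $\epsilon_{p'}\in R$ too. Hence $R=\MCG^\pm$.

For the other half of $(*)$, suppose the heart of $\tau$ differs from the standard heart by an autoequivalence. The double arrow forces two triangles of $\tau$ to form an annulus, and each complementary disc contains one puncture. So $\tau=f(T)$ up to a permutation of $1,\dots,4$, which must preserve the harmonic cross-ratio. Since $\operatorname{char}k\neq2,3$, such permutations form the group of order 8 generated by $(12)$, $(34)$ and $(13)(24)$. These are induced by two changes of sign and by the half-turn exchanging the ends of the annulus.
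\end{proof}

\section{Degenerating the Fukaya category}\label{fukaya}

From now on $(g,d)\neq(0,4)$. Let $\hS$ be the spectral cover of $\phi_0$, and let $\Sigma\subset\hS$ be the complement of small discs about the points of $\M^+$. We shall compare $\D$ with the Fukaya category of $\Sigma$.

\subsection{Curves on the spectral cover}

The horizontal foliation of $\hS$ is oriented by $\psi$. Since $\Re s_p>0$, the point $p^+$ is a source, and the other point over $p$ is a sink. The trajectories leaving the ramification points form a bipartite graph $\Lambda\subset\Sigma$. Its black vertices are the ramification points, and correspond to the faces of $T$. Its white vertices are the sinks. Its edges correspond to the separating trajectories of $\phi_0$, and so to the arrows of $Q(T)$. The complement of $\Lambda$ in $\hS$ consists of one disc about each source.

Around each vertex of $\Lambda$ draw a polygon, coloured like the vertex, by joining the midpoints of consecutive edges. The sides of these polygons fit together into closed curves which cross transversally at the midpoints.

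These curves correspond to the edges $e$ of $T$. Indeed, the saddle connection across the strip of $e$ lifts to a simple closed curve, and the flow pushes this curve onto a cycle of four edges of $\Lambda$. At a sink the cycle turns through the corner occupied by the strip of $e$. At a ramification point it turns through the corner occupied by the other two strips. So it turns alternately left and right, and is homotopic to one of our curves, which we call $L_e$. Since $Q(T)$ has no loops, $L_e$ is embedded.

We orient $L_e$ by the condition $\Im\psi>0$ on the lifted saddle connection. Then all the curves go round the white polygons in one sense, and round the black polygons in the other. The corners of the polygons spell out the cycles $T(f)$ and $C(p)$. The remaining regions of $\Sigma\setminus\bigcup L_e$ are annuli adjacent to $\partial\Sigma$, and there is such an annulus across each side of each polygon. In particular the $L_e$ fill $(\hS,\M^+)$.

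It follows that the only relation between the classes $[L_e]\in H_1(\Sigma;\R)$ is that $\sum L_e$ bounds the difference of the black and the white polygons. Choose an area form giving the two colours equal total area, and giving the annuli large area. It then has a Liouville primitive for which every $L_e$ is exact.

\subsection{Counting polygons}

We use the exact Fukaya category of \cite{Se}, in its $\Z_2$-graded form over $k$, giving each $L_e$ the bounding spin structure. Let $\B$ be the full subcategory on the $L_e$, with operations $m_j$.

For distinct curves we use the zero Hamiltonian. The crossing labelled by an arrow $a$ then gives two morphisms in opposite directions. We write $a$ for the one represented by an input corner of a black or white polygon, and $a^*$ for the other. Reversing the orientation of $\Sigma$ if necessary, we arrange that the morphisms $a$ point in the same direction as the extensions between the $S_e$. For the pair $(L_e,L_e)$ we use a small Morse function with two critical points, giving generators $1_e$ and $\omega_e$. All perturbations are taken to vanish near the vertices of $\Lambda$ and near $\partial\Sigma$.

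Consider a disc contributing to some $m_j$. Its \emph{corners} are its inputs together with the dual of its output, where duality exchanges $a$ with $a^*$ and $1_e$ with $\omega_e$. Let $N_1,N_*,N_\omega$ be the numbers of corners of the types $1_e$, $a^*$, $\omega_e$. The disc has degree zero over the annuli. Over each polygon $P$ it has degree $\beta(P)\geq0$, since it is holomorphic near the centre of $P$. Comparing the degrees in the four quadrants at a crossing $a$ gives
\begin{equation}\label{balance}
\#\{\text{corners }a\}-\#\{\text{corners }a^*\}=\beta(P)+\beta(P'),
\end{equation}
where $P,P'$ are the two polygons meeting there.

Choose a vector field which makes an acute angle with each oriented $L_e$. It can be taken to have one zero, of index 1, at each vertex of $\Lambda$, and no others. Away from these zeroes it grades the curves, with $a,\omega_e$ in degree 1 and $a^*,1_e$ in degree 0. Each passage over a zero changes the index of a disc by 2, so rigid discs satisfy
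\begin{equation}\label{index}
N_1+N_*=2-2\sum_P\beta(P).
\end{equation}
Note that $m_1=0$. For distinct curves this holds by parity, as $Q(T)$ has no 2-cycles, and for equal curves it holds by exactness.

\begin{lemma}\label{defect}
For a disc contributing to $m_j$ with $j\geq2$, the integer $\delta=N_*+2N_\omega-N_1$ is even and non-negative. If $\delta=0$ then either
\begin{itemize}
\item[(a)] $j=2$, and the corners are of types $\{1,a,a^*\}$ or $\{1,1,\omega\}$; or
\item[(b)] the corners, in their cyclic order, form a cycle $T(f)$ or $C(p)$.
\end{itemize}
For each cycle in (b), and each choice of output, the signed number of discs is $\pm1$.
\end{lemma}

\begin{proof}
By \eqref{index} we have $\sum\beta(P)\leq1$. If $\beta=0$ then $\delta=2(N_*+N_\omega-1)$. If also $N_*=N_\omega=0$, then \eqref{balance} shows that there are only two corners, which is excluded. So $\delta\geq0$, and equality gives case (a). If $\sum\beta(P)=1$ then $\delta=2N_\omega$. When this vanishes, \eqref{balance} says that the corners are those of a single polygon, each occurring once.

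To determine their order, take a finite unramified cover of $\bS$ in which no edge of $T$ lifts to a loop. This exists by the choice of $T$ and residual finiteness. The curves and the disc lift to the induced cover of $\Sigma$, where the same analysis applies. There the sides of a polygon lie on distinct curves, so its corners are composable in only one cyclic order.

We also count the discs on this cover, by deforming the perturbation data to zero. A broken disc would have an extremal component with $\beta=0$, whose corners are one node and some distinct arrows. By \eqref{balance} this component would be a strip with both ends at the same crossing, and so constant. Hence there is no breaking, and the count does not change. For zero perturbation the only solution is the polygon itself, and it is regular \cite[\S13b]{Se}.
\end{proof}

Now give $1_e,a,a^*,\omega_e$ the new degrees $0,1,2,3$. Then $\delta$ is the amount by which a term of $m_j$ falls short of having degree $2-j$. Let $h$ be a variable of degree 2, and multiply each term by $h^{\delta/2}$. Since $\delta$ is additive under composition, this defines a $\Z$-graded $A_\infty$-category $\B_h$ over $k[h]$. Its fibre at $h=1$ is $\B$.

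\begin{prop}\label{special}
The fibre $\B_0$ at $h=0$ is quasi-isomorphic to the $A_\infty$-category formed by the objects $S_e\in\D$.
\end{prop}

\begin{proof}
The operations of $\B_0$ are those listed in Lemma \ref{defect}. The terms (a) say that the $1_e$ are strict units, and that $a$ and $a^*$ are paired by Poincar\'e duality. So the Koszul dual of $\B_0$ is the complete path algebra on generators $a,a^*,t_e$ of degrees $0,-1,-2$, with differential
\[\mathrm d\sum_et_e=\sum_a[a,a^*],\qquad \mathrm da^*=\pm\partial_aT(f)\pm\partial_aC(p),\]
where $T(f)$ and $C(p)$ are the two cycles containing $a$. The equation $\mathrm d^2t_e=0$ forces each sign to be constant along its cycle. We therefore have the complete Ginzburg algebra of a potential $\sum c_fT(f)+\sum c_pC(p)$ with nonzero coefficients.

As $\Lambda$ is connected and bipartite, rescaling arrows changes these coefficients arbitrarily, subject only to fixing $\prod c_f/\prod c_p$. Multiplying the potential by $t\in k^*$ does not change the Ginzburg algebra up to isomorphism, and multiplies this ratio by $t^{4g-4+d}$. The exponent is nonzero, so we may take the potential to be $W(T)$. The result follows by Koszul duality \cite[Appendix]{KY}.
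\end{proof}

\subsection{Twists}

Let $\tau_e$ be the symplectic Dehn twist in $L_e$. For a word $w$ in the edges of $T$ and their inverses, write $w(\tau)$ and $w(\Tw)$ for the corresponding products of the $\tau_e$ and of the $\Tw_{S_e}$. Let $i(-,-)$ denote geometric intersection number on $\Sigma$.

\begin{prop}\label{ineq}
For every word $w$ and all edges $e,e'$,
\[i\big(L_{e'},w(\tau)L_e\big)\leq\dim_k\Hom^\bullet_\D\big(S_{e'},w(\Tw)S_e\big).\]
\end{prop}

\begin{proof}
For an object $L$ and an $A_\infty$-module $M$ over $\B_h$, the twist and dual twist of $M$ are
\begin{gather*}
\Cone\big(M(L)\otimes\hom(-,L)\to M\big),\\
\Cone\big(M\to M(L)\otimes\hom(L,-)^\vee\big)[-1],
\end{gather*}
with tensor products and duals over $k[h]$. These constructions preserve modules which are free of finite rank over $k[h]$, and commute with specializing $h$. Both $\B_0$ and $\B$ are Calabi--Yau, so in each of them we get the spherical twist and its inverse.

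Apply the word $w$ to $\hom(-,L_e)$ and evaluate at $L_{e'}$. This gives a graded complex which is free of finite rank over $k[h]$. By homogeneity, its cohomology has the same dimension at all $h\neq0$, and this is at most the dimension at $h=0$. At $h=0$ we obtain the right-hand side, by Proposition \ref{special}. At $h=1$ we obtain $HF(L_{e'},w(\tau)L_e)$, since algebraic twists agree with Dehn twists \cite[Corollary 17.17]{Se}. For non-isotopic exact curves the rank of Floer cohomology is the geometric intersection number (see for example \cite[\S2]{AS}), and for isotopic curves there is nothing to prove.
\end{proof}

The Euler forms of $\B_0$ and $\B$ agree. So the map $K(\D)\to H_1(\hS;\Z)$ given by $[S_e]\mapsto[L_e]$ intertwines $\Tw_{S_e}$ with $\tau_e$.

\section{The fundamental group}\label{pi}

By Sections \ref{prelim}--\ref{spheres} we have a full period covering $q$. This and the family of spectral covers give homomorphisms
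\[\rho\colon\pi_1(\cQ)\to\uAut(\D),\qquad\mu\colon\pi_1(\cQ)\to\MCG(\hS,\M^+),\]
with $\ker\rho=\pi_1(X)$. Let $c\in\pi_1(\cQ)$ be the central element defined by the $\C^*$-action, oriented so that $\rho(c)=[2]$. Clearly $\mu(c)=1$.

\subsection{Generators}

When $d=1$, let $\tau$ range over ideal triangulations, and let $U_\tau$ be the corresponding chamber in $\cQ^+$. In all cases $U_\tau$ is then the isomorphic image of a cell $U(\A)$.

For an edge $e$ of $\tau$, let $t_{\tau,e}$ be the loop which leaves $U_\tau$ through one wall of $e$ and returns through the other. It can be represented as follows. Start from $\sigma\in U(\A)$ for which $\varepsilon=|Z(S_e)|$ is very small compared with the imaginary parts of the other simple charges. Move $Z(S_e)$ once round the origin, changing the other charges by $O(\varepsilon)$, so as to end at $\Tw_{S_e}(\sigma)$. This also fixes the orientation of the loop. Writing $t_e=t_{T,e}$ we have
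\begin{equation}\label{both}
\rho(t_e)=\Tw_{S_e},\qquad\mu(t_e)=\tau_e.
\end{equation}
For the second equation, note that along $t_e$ the two zeroes joined by the short saddle connection make a half-turn about each other. Hence $\mu(t_e)=\tau_e^{\pm1}$. The sign is determined by the action on homology, since $[S_e]\mapsto[L_e]$ intertwines $\rho$ with $\mu$.

The next argument adapts that of King and Qiu \cite{KQ} for cluster braid groups.

\begin{lemma}\label{gens}
If $d\geq2$ the $t_e$ generate $\pi_1(\cQ)$. If $d=1$ the subgroup they generate contains the classes of all loops in $\cQ^+$, and together with $c$ they generate $\pi_1(\cQ)$.
\end{lemma}

\begin{proof}
Let $G_\tau\subset\pi_1(\cQ,U_\tau)$ be generated by the $t_{\tau,e}$, and let $\tau'$ be the flip of $\tau$ at an edge $j$. We claim that crossing either wall of $j$ identifies $G_\tau$ with $G_{\tau'}$. The two crossings differ by $t_{\tau,j}$, which corresponds to $t_{\tau',j}$. So it suffices to show that for $e\neq j$ one of the crossings takes $t_{\tau,e}$ to $t_{\tau',e}$.

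As there are no 2-cycles, $S_e$ remains simple in one of the two tilts $\A'$ at $S_j$. Choose $\sigma\in U(\A)$ with $Z(S_j)$ of modulus one and at a small angle $\eta$ from the corresponding wall, with $Z(S_e)=i\varepsilon$ for $\varepsilon\ll\eta$, and with the other simple charges equal to $i$. Rotation through $2\eta$ carries $\sigma$ across this wall into $U(\A')$. It carries the representative of $t_{\tau,e}$ described above to a loop of the same description for $\A'$. This proves the claim.

Modulo $G_T$, the class of a tame loop through the cells $U_\tau$ therefore depends only on its underlying loop in the flip graph. The fundamental group of that graph is generated by squares and pentagons, obtained by alternately flipping two edges $e,j$ which are joined by at most one arrow \cite[Theorems 3.10, 9.17]{FST}. Take a stability condition with heart $\A$ for which $Z(S_e),Z(S_j)\in\R_{<0}$ and the other simple charges are not real. A small circle about it in the plane of $\Im Z(S_e)$ and $\Im Z(S_j)$ passes through the tilts at the four or five torsion classes of $\langle S_e,S_j\rangle$. This circle is contractible, and lies over the square or pentagon. So all such tame loops lie in $G_T$.

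Now apply Lemma \ref{tame}. For the last assertion, note that when $d=1$ the complement of the divisor $s=0$ is $\C^*\times\{s=1\}$.
\end{proof}

\subsection{Varying the line bundle}

For the rest of this section $d=1$ and $\M=\{p\}$. To find the kernel of $\mu$ we allow $\omega_S(p)$ to be replaced by any line bundle $N$ of degree $2g-1$. The study of discriminant complements through the Abel--Jacobi map goes back to Dolgachev and Libgober \cite{DL}; see also \cite{Sh}. That map need not be a fibration, so we need the following lemma.

\begin{lemma}\label{top}
Let $V\to B$ be a surjective submersion with connected fibres, where $B$ is diffeomorphic to a Euclidean space. Suppose each point of $B$ has a neighbourhood $O$ with a fibrewise embedding $O\times F\to V$, where $F$ is connected and $\pi_1(F)\to\pi_1(V_b)$ is an isomorphism for all $b\in O$. Then $\pi_1(V_b)\to\pi_1(V)$ is an isomorphism for all $b$.
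\end{lemma}

\begin{proof}
First work over an open box $O$ as in the statement. Paths and homotopies in a fibre are compact, and so can be moved to nearby fibres. Hence the universal covers of the fibres, based along a section of $O\times F$, form a principal $\pi_1(F)$-cover of $V|_O$. So $\pi_1(F)\to\pi_1(V|_O)$ is injective.

In the universal cover of $V|_O$, consider the points which can be joined within a fibre to a given component of the preimage of $O\times F$. These sets are open, and by hypothesis they partition the cover. So there is only one component, and $\pi_1(F)\to\pi_1(V|_O)$ is surjective.

The result for large boxes follows from van Kampen's theorem, by repeatedly joining two boxes which overlap in a box. Finally exhaust $B$ by boxes.
\end{proof}

Let $B$ be the universal cover of the relative Picard variety of degree $2g-1$ over $\Teich(\bS,p)$. It is a vector bundle with fibre $H^1(S,\mathcal O_S)$, and we take the zero section $B_0$ to correspond to $N=\omega_S(p)$. Normalize the universal line bundle $N$ by a trivialization at $p$, which on $B_0$ is the residue. Let $\cY\to B$ be the connected manifold of pairs $(\phi,s)$, where $\phi\in H^0(N^{\otimes2})$ has simple zeroes and $s^2=\phi(p)$. Then $\cQ=\cY|_{B_0}$.

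\begin{prop}\label{inj}
If $g\geq2$ then $\pi_1(\cQ)\to\pi_1(\cY)$ is injective.
\end{prop}

\begin{proof}
Let $V=\{s=1\}\subset\cY$. Its fibre $V_b$ is the set of reduced divisors in $|N^{\otimes2}|\cong\mathbb P^{3g-2}$ which avoid $p$. Stratify $\operatorname{Sym}^{4g-2}S$ by the multiplicity of a divisor at $p$ and its multiplicities elsewhere. A stratum of codimension $j$ is locally parameterized by $m=4g-2-j$ distinct points $x_i$. On it, the derivative of the Abel--Jacobi map has cokernel dual to $H^0(\omega_S(-\sum x_i))$, and kernel of dimension $h^0(\sum x_i)-1$.

If $j\leq2$ then $m>2g-2$, so the stratum is transverse to every linear system $|N^{\otimes2}|$. If $j\geq3$, then Riemann--Roch and Clifford's theorem show that it meets each linear system in dimension at most
\[\max(m-g,\,g-1)\leq3g-5,\]
that is, in codimension at least 3.

Call a plane in $|N^{\otimes2}|$ good if it misses the strata with $j\geq3$ and is transverse to the others. We have shown that every linear system contains good planes, and goodness is an open condition as $b$ and the plane vary. The boundary of $V_b$ cuts a good plane in a curve whose singularities are nodes, cusps and tacnodes, one for each intersection with a stratum of codimension 2. These curves are thus equisingular, and their complements $F$ form a fibre bundle over the space of good planes. By Zariski's hyperplane theorem $\pi_1(F)\cong\pi_1(V_b)$ for a general plane in a given linear system. The good planes there form a connected set, so the same holds for all of them. Lemma \ref{top}, applied over $B$ and over $B_0$, now gives $\pi_1(V|_{B_0})\cong\pi_1(V)$.

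The complements of the divisor $s=0$ in $\cQ$ and $\cY$ are $\C^*\times V|_{B_0}$ and $\C^*\times V$, so they have the same fundamental group. In $\cY$ this divisor is smooth and connected, being the complement of an analytic subset in the vector bundle with fibre $H^0(N^{\otimes2}(-p))$. It meets $\cQ$ transversally, and the intersection is non-empty since $\omega_S^{\otimes2}(p)$ is very ample. So $\pi_1(\cY)$ is obtained by killing a single meridian, and that meridian already bounds a disc in $\cQ$.
\end{proof}

\subsection{The kernel of the monodromy}

\begin{prop}\label{kernel}
If $d=1$ then $\ker\mu$ is generated by $c$.
\end{prop}

\begin{proof}
Let $\cH$ be the moduli orbifold of triples $(\hS,\iota,p^+)$, consisting of a curve of genus $4g-2$, an involution with quotient of genus $g$, and an arbitrary point of the curve. The fixed locus of $\iota$ in $\Teich(\hS)$ is a cell. Its preimage in $\Teich(\hS,p^+)$ is a disc bundle over this cell, and $\cH$ is the quotient of that preimage by a subgroup of $\MCG(\hS,p^+)$. So $\pi_1^{\mathrm{orb}}(\cH)$ embeds in $\MCG(\hS,p^+)$, and $\ker\mu$ is the kernel of $\pi_1(\cQ)\to\pi_1^{\mathrm{orb}}(\cH)$.

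A branched double cover of $S$ is the same as a pair $(N,\phi)$. A point on it is the same as a point $p\in S$ together with a square root of $\phi(p)$ in $N_p$. Hence $\cY$ is a covering of the $\C^*$-bundle over $\cH$ whose fibre is the set of trivializations of $N_p$. Rescaling the trivialization is the action $(\phi,s)\mapsto(t^2\phi,ts)$. So the kernel of $\pi_1(\cY)\to\pi_1^{\mathrm{orb}}(\cH)$ is generated by $c$. For $g\geq2$ the result follows from Proposition \ref{inj}.

If $g=1$ then $s$ never vanishes, and $\cQ=\C^*\times\{s=1\}$. Taking the zeroes of $\phi$ maps $\{s=1\}$ to the moduli orbifold of genus one curves with a reduced divisor $E$ of degree 2. This map is a covering, since $2p\sim E$ always has four solutions. It is therefore injective on fundamental groups. As it factors through $\cH$, the result follows.
\end{proof}

\section{Proofs of the main results}\label{proofs}

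\begin{proof}[Proof of Theorem \ref{A}]
A full period covering is given by Theorem \ref{BS} in the cases covered there, by Proposition \ref{full} when $d=1$, and by Propositions \ref{criterion}, \ref{five} and \ref{fourprop} for the two remaining spheres. Passing to quotients gives the isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
We must show that $\ker\rho\subset\ker\mu$. By Lemma \ref{gens}, an element $\gamma\in\ker\rho$ can be written $\gamma=w(t)\,c^m$ for some word $w$. By \eqref{both} we have $w(\Tw)S_e\cong S_e[-2m]$ for all $e$, and $f=\mu(\gamma)$ equals $w(\tau)$. Applying Proposition \ref{ineq} to the powers of $w$ gives
\[i(L_{e'},f^rL_e)\leq\dim_k\Hom^\bullet_\D(S_{e'},S_e)\qquad\text{for all }r\in\Z.\]
Only finitely many isotopy classes of curves have bounded intersection with a filling system. So a power of $f$ fixes every $L_e$ up to isotopy, and since these curves fill, $f$ has finite order.

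The classes $[L_e]$ span the anti-invariant part of $H_1(\hS;\mathbb Q)$, and $f$ fixes them because $w(\Tw)$ acts trivially on $K(\D)$. The invariant part is orthogonal to the $[L_e]$, and so is fixed by every $\tau_e$. Thus $f$ is represented by a finite-order diffeomorphism of $\hS$ which acts trivially on homology. As $\hS$ has genus at least 2, this diffeomorphism is the identity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
By Theorem \ref{C} and Proposition \ref{kernel}, every element of $\pi_1(X)=\ker\rho$ is a power $c^m$. But $\rho(c^m)=[2m]$ acts non-trivially on $X$ unless $m=0$. So $X$ is simply connected, and the remaining statements follow from Theorem \ref{A}.
\end{proof}

\section{Examples}\label{examples}

We finish by describing the subgroup of $\uAut(\D)$ generated by the twists $\Tw_{S_e}$ when $d=1$. The answer depends on whether finite-area differentials exist.

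\subsection{The once-punctured torus}

The differentials with $s=1$ are $(\wp(z)-u)\,dz^{\otimes2}$, where $u$ avoids the three values of $\wp$ at the half-periods. So $\{s=1\}$ is a bundle of four-punctured spheres over the upper half-plane, and $\pi_1(\cQ)=\Z\times F_3$. By Theorem \ref{B} the space $\Stab_\triangle(\D)$ is contractible. By Lemma \ref{gens} the three loops $t_e$ generate the free quotient $F_3$, and so form a basis of it. Hence the three twists generate a free group, which contains no nonzero shift.

\subsection{Once-punctured surfaces of higher genus}

For $g\geq2$ the divisor $s=0$ is non-empty. A meridian about it is trivial in $\pi_1(\cQ)$, and is the product of $c^{\pm1}$ with a loop in $\cQ^+$. By Lemma \ref{gens} the $t_e$ alone therefore generate $\pi_1(\cQ)$, and the group of twists is isomorphic to $\pi_1(\cQ)$. In particular the second shift of the standard heart can be reached by finitely many simple tilts, although the first shift cannot \cite[\S11.6]{BS}.

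\begin{thebibliography}{MMS}

\bibitem[AS]{AS} D. Auroux and I. Smith, \emph{Fukaya categories of surfaces, spherical objects, and mapping class groups}, arXiv:2006.09689.

\bibitem[BS]{BS} T. Bridgeland and I. Smith, \emph{Quadratic differentials as stability conditions}, Publ. Math. IH\'ES 121 (2015), 155--278; arXiv:1302.7030.

\bibitem[CMQ]{CMQ} Q. Chen, T. Mandel and F. Qin, \emph{Stability scattering diagrams and quiver coverings}, preprint (2023).

\bibitem[CHL]{CHL} C.-H. Cho, H. Hong and S.-C. Lau, \emph{Noncommutative homological mirror functor}, Mem. Amer. Math. Soc. 271 (2021).

\bibitem[CHQ]{CHQ} M. Christ, F. Haiden and Y. Qiu, \emph{Perverse schobers, stability conditions and quadratic differentials I}, arXiv:2303.18249.

\bibitem[De]{De} H. Dell, \emph{Stability conditions on free abelian quotients}, \'Epijournal G\'eom. Alg\'ebrique 9 (2025), Art. 16.

\bibitem[DWZ]{DWZ} H. Derksen, J. Weyman and A. Zelevinsky, \emph{Quivers with potentials and their representations I: Mutations}, Selecta Math. 14 (2008), 59--119.

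\bibitem[DL]{DL} I. Dolgachev and A. Libgober, \emph{On the fundamental group of the complement to a discriminant variety}, Lecture Notes in Math. 862 (1981), 1--25.

\bibitem[FST]{FST} S. Fomin, M. Shapiro and D. Thurston, \emph{Cluster algebras and triangulated surfaces I}, Acta Math. 201 (2008), 83--146.

\bibitem[FU]{FU} M. Futaki and K. Ueda, \emph{Exact Lefschetz fibrations associated with dimer models}, arXiv:0912.1656.

\bibitem[GG]{GG} C. Geiss and R. Gonz\'alez-Silva, \emph{Tubular Jacobian algebras}, arXiv:1306.3935.

\bibitem[GLS]{GLS} C. Geiss, D. Labardini-Fragoso and J. Schr\"oer, \emph{The representation type of Jacobian algebras}, Adv. Math. 290 (2016), 364--452.

\bibitem[Ha]{Ha} F. Haiden, \emph{3-d Calabi--Yau categories for Teichm\"uller theory}, arXiv:2104.06018.

\bibitem[Ke]{Ke} A. Keating, \emph{On symplectic stabilisations and mapping classes}, arXiv:1711.09871.

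\bibitem[KY]{KY} B. Keller and D. Yang, \emph{Derived equivalences from mutations of quivers with potential}, Adv. Math. 226 (2011), 2118--2168.

\bibitem[KQ]{KQ} A. King and Y. Qiu, \emph{Cluster exchange groupoids and framed quadratic differentials}, Invent. Math. 220 (2020), 479--523.

\bibitem[LF]{LF} D. Labardini-Fragoso, \emph{Quivers with potentials associated to triangulated surfaces}, Proc. London Math. Soc. 98 (2009), 797--839.

\bibitem[La]{La} S. Ladkani, \emph{On Jacobian algebras from closed surfaces}, arXiv:1207.3778.

\bibitem[MMS]{MMS} E. Macr\`i, S. Mehrotra and P. Stellari, \emph{Inducing stability conditions}, J. Algebraic Geom. 18 (2009), 605--649.

\bibitem[PV]{PV} B. Perron and J.-P. Vannier, \emph{Groupe de monodromie g\'eom\'etrique des singularit\'es simples}, Math. Ann. 306 (1996), 231--245.

\bibitem[Q1]{Q1} Y. Qiu, \emph{Decorated marked surfaces: spherical twists versus braid twists}, arXiv:1407.0806.

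\bibitem[Q2]{Q2} Y. Qiu, \emph{Moduli spaces of quadratic differentials: Abel--Jacobi map and deformation}, arXiv:2403.10265.

\bibitem[QZ]{QZ} Y. Qiu and Y. Zhou, \emph{Decorated marked surfaces with vortices: cluster braid group vs. braid twist group}, arXiv:2511.00438.

\bibitem[Se]{Se} P. Seidel, \emph{Fukaya categories and Picard--Lefschetz theory}, European Mathematical Society, 2008.

\bibitem[Sh]{Sh} I. Shimada, \emph{Generalized Zariski--van Kampen theorem and its application to Grassmannian dual varieties}, Internat. J. Math. 21 (2010), 591--637.

\end{thebibliography}

\end{document}
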